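\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}

\title{A short proof of the realisation number bound\\ for triangulated spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dewar, Nixon and Smith showed that, for suitable generic edge lengths, a triangulated sphere on $n$ vertices has at least $2^{n-4}$ pairwise non-congruent realisations in $\RR^3$. We give a short proof from the implicit function theorem. The idea is to write the edge created by a vertex split as a length times a direction, which makes the distance equations non-singular even when the length is zero. The argument shows that a vertex split at least doubles both the real and the complex realisation number of a minimally rigid graph, in any dimension. Separately, we deduce the two divisibility theorems of the same authors from the tower law for field extensions.
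\end{abstract}

{\small \noindent \textbf{MSC2020:} 52C25, 05C10}

{\small \noindent \textbf{Keywords:} realisation number, triangulated sphere, vertex splitting, rigid graph}

\section{Introduction}\label{sec:intro}

A \emph{realisation} of a finite simple graph $G=(V,E)$ in $\RR^d$ is a map $p\colon V\to\RR^d$. If $G$ is $d$-rigid and $p$ is generic, then up to isometry only finitely many realisations have the same edge lengths as $p$. Their number may depend on $p$, and its largest value is the \emph{real realisation number} $r_d(G)$. Counting in $\CC^d$ removes the dependence on $p$ and gives the \emph{complex realisation number} $c_d(G)$.

Jackson and Owen \cite{JO} showed that, in the plane, a vertex split at least doubles both numbers for a minimally rigid graph. They concluded that $r_2(G)\ge 2^{|V|-3}$ when $G$ is planar and minimally $2$-rigid. Dewar, Nixon and Smith \cite{DNS} carried the doubling result to all dimensions and applied it to triangulated spheres. They also found two divisibility relations between the realisation numbers of a graph and of its rigid subgraphs.

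\subsection{Our contributions}

We give simpler proofs of these results of \cite{DNS}.

\subsubsection{Triangulated spheres and vertex splitting}

Our main aim is an elementary proof of the following bound.

\begin{theorem}[{\cite[Theorem 1.3]{DNS}}]\label{thm:sphere}
Every triangulated sphere $G$ on $n$ vertices satisfies $c_3(G)\ge r_3(G)\ge 2^{n-4}$.
\end{theorem}

As in \cite{JO,DNS}, we use induction on vertex splits and place the two halves $x,y$ of the split vertex close together, a device that goes back to Whiteley \cite{Wh}. The obstacle is that the distance equations are singular when $x$ and $y$ coincide. The proof in \cite{DNS} determines the stresses at the singular realisation, follows the motion obtained by deleting the edge $xy$, and recovers infinitesimal rigidity along this motion by a compactness argument on rescaled rigidity matrices. It rests on preliminary results about pinned and quasi-generic frameworks.

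We remove the singularity instead, by the familiar blow-up substitution $p(y)=p(x)+tu$. At $t=0$ the equations become those of the unsplit graph, together with the condition that $u$ is a unit normal to a hyperplane. Their Jacobian is block triangular of full rank. This one observation gives a solution for every small $t$ and shows that, for $t\ne0$, its rigidity matrix has full rank. The edge lengths depend only on $t^2$, so the count doubles. None of the steps or preliminary results listed above is needed, and we do not assume the rigidity theorems of Gluck \cite{Gl} or Whiteley \cite{Wh}.

The same computation gives the general doubling theorem. In \cite{DNS} its complex half has a separate proof, through multiplicities of isolated solutions.

\begin{theorem}[{\cite[Section 4.2]{DNS}}]\label{thm:split}
Suppose that $G'$ arises by a $d$-dimensional vertex split from a minimally $d$-rigid graph $G$ on at least $d+1$ vertices. Then
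\[
\textup{(i)}\quad r_d(G')\ge 2r_d(G), \qquad\qquad \textup{(ii)}\quad c_d(G')\ge 2c_d(G).
\]
\end{theorem}

\subsubsection{Rigid subgraphs and divisibility}

The two divisibility theorems play no part in Theorem~\ref{thm:sphere}, but they also have short proofs. We write $K_W$ for the complete graph on a set $W$.

\begin{theorem}[{cf.\ \cite[Theorems 1.1 and 1.2]{DNS}}]\label{thm:divide}
Let $H\subseteq G$ be $d$-rigid graphs, each on at least $d+1$ vertices.
\begin{enumerate}
\item[\textup{(i)}] If $H$ spans $G$, then $c_d(G)$ divides $c_d(H)$.
\item[\textup{(ii)}] If $H$ has a minimally $d$-rigid spanning\footnote{That $\widetilde H$ spans $H$ is implicit in \cite{DNS}, and is used in the proof there.} subgraph $\widetilde H$ for which $G-E(H)+E(\widetilde H)$ is minimally $d$-rigid, then $c_d(H)$ divides $c_d(G)$, with quotient $c_d(G\cup K_{V(H)})$.
\end{enumerate}
\end{theorem}

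Both parts are instances of the tower law, once $c_d(G)$ is read as the degree of a field extension. This reading is a restatement of known ideas. Borcea and Streinu \cite{BS} count realisations on the Cayley--Menger variety, \cite[Proposition 13]{DGSTW} identifies $c_2(G)$ with the degree of a projection, and the rigidity matroid is treated as an algebraic matroid in \cite{KRT}.

\subsection{Layout of paper}

Section~\ref{sec:prelims} fixes terminology. Section~\ref{sec:split} contains the doubling construction, from which Section~\ref{sec:applications} derives Theorems~\ref{thm:sphere} and~\ref{thm:split}(i). The proof of Theorem~\ref{thm:sphere} is complete at the end of Section~\ref{subsec:sphere}. Section~\ref{sec:complex} treats Theorems~\ref{thm:divide} and~\ref{thm:split}(ii).

\section{Preliminaries}\label{sec:prelims}

Let $\FF$ be $\RR$ or $\CC$. For $a,b\in\FF^d$ put $a\cdot b=\sum_i a_ib_i$ and $\|a\|^2=a\cdot a$. Graphs have at least $d+1$ vertices, and realisations are real unless we say otherwise.

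\subsection{Rigidity and realisation numbers}

The \emph{rigidity map} of $G=(V,E)$ is
\[
f_G\colon(\FF^d)^V\to\FF^E,\qquad p\mapsto\big(\|p(v)-p(w)\|^2\big)_{vw\in E}.
\]
Realisations $p,q$ are \emph{equivalent} if $f_G(p)=f_G(q)$, and \emph{congruent} if they differ by an orthogonal map and a translation. Congruence implies $f_{K_V}(p)=f_{K_V}(q)$, and over $\RR$ the converse holds. We call $p$ \emph{generic} if its coordinates are algebraically independent over $\QQ$, and \emph{independent} if the derivative $Df_G(p)$, which is twice the rigidity matrix, is surjective. Generic realisations are dense.

The rank of $Df_G(p)$ is largest at generic $p$ and is at most $d|V|-\binom{d+1}{2}$. The graph is \emph{$d$-rigid} if this value is attained; see \cite{AR}. So $G$ is \emph{minimally $d$-rigid} exactly when it has $d|V|-\binom{d+1}{2}$ edges and an independent realisation.

For $d$-rigid $G$ and generic $p$, count the congruence classes of realisations equivalent to $p$. Over $\RR$, the largest count is $r_d(G)$. Over $\CC$, any two generic realisations are related by a field automorphism, so they give the same count $c_d(G)$. Non-congruent real realisations differ in some distance, and so remain non-congruent over $\CC$. Hence $c_d(G)\ge r_d(G)$.

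\subsection{The implicit function theorem}

Let $F_t\colon\RR^m\to\RR^s$ be maps such that $F_t(\zeta)$ is smooth in $(t,\zeta)\in\RR\times\RR^m$, and suppose that $DF_0(\zeta_0)$ is surjective. The implicit function theorem gives the following.
\begin{enumerate}
\item[(I1)] $F_0$ sends every neighbourhood of $\zeta_0$ onto a neighbourhood of $F_0(\zeta_0)$.
\item[(I2)] There is a continuous path $\zeta(t)$, defined for small $|t|$, such that $\zeta(0)=\zeta_0$, $F_t(\zeta(t))=F_0(\zeta_0)$ and $DF_t(\zeta(t))$ is surjective.
\end{enumerate}

\section{Vertex splitting}\label{sec:split}

\subsection{Families of equivalent realisations}

\begin{definition}
A \emph{$k$-family} for $G$ is a list of $k$ independent realisations of $G$ in $\RR^d$ that are pairwise equivalent and pairwise non-congruent.
\end{definition}

A realisation is in \emph{general position} if any $d+1$ vertices have affinely independent images. This is an open condition, and it holds for generic realisations. Versions of the last assertion below appear in \cite{JO,DNS}.

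\begin{lemma}\label{lem:perturb}
If $G$ has a $k$-family, then it has one in which every member is in general position and some member is generic. In particular, $r_d(G)\ge k$ if $G$ is $d$-rigid.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_k$ be a $k$-family and fix $i$. Choose neighbourhoods $U_j$ of the $p_j$ on which independence and pairwise non-congruence persist, as does general position for those members that already have it. By (I1), $\Lambda=\bigcap_j f_G(U_j)$ is a neighbourhood of $f_G(p_i)$. Replace $p_i$ by a generic point of $U_i\cap f_G^{-1}(\Lambda)$, and each other $p_j$ by a point of $U_j$ equivalent to it. Doing this for $i=1,\dots,k$ in turn gives the required family.
\end{proof}

\subsection{Doubling a family}

Let $x$ be a vertex of $G=(V,E)$, let $w_1,\dots,w_{d-1}$ be distinct neighbours of $x$, and let $N$ be a possibly empty set of further neighbours. The corresponding \emph{$d$-dimensional vertex split} forms a graph $G'$ by adding a vertex $y$, replacing $xv$ by $yv$ for each $v\in N$, and adding the $d$ \emph{new} edges $yx,yw_1,\dots,yw_{d-1}$. The other edges of $G'$ are \emph{old}, and we index them by $E$.

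\begin{proposition}\label{prop:double}
If $G$ has a $k$-family, then $G'$ has a $2k$-family.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:perturb}, take a $k$-family $p_1,\dots,p_k$ in general position. Let $\lambda$ be the common value of $f_G(p_j)$, and let $u_j$ be a unit normal to the hyperplane through $p_j(x),p_j(w_1),\dots,p_j(w_{d-1})$.

For $t\in\RR$, $p\in(\RR^d)^V$ and $u\in\RR^d$, let $B_t(p,u)$ be the realisation of $G'$ that extends $p$ by placing $y$ at $p(x)+tu$. Define $F_t(p,u)=(a,b,h)\in\RR^E\times\RR\times\RR^{d-1}$, where $a$ lists the squared lengths of the old edges in $B_t(p,u)$, and
\[
b=\|u\|^2,\qquad h_i=u\cdot\big(p(w_i)-p(x)\big).
\]
Expanding the squared lengths of the new edges gives
\begin{equation}\label{eq:factor}
f_{G'}\circ B_t=A_t\circ F_t,\qquad\text{where}\quad
A_t(a,b,h)=\Big(a,\ t^2b,\ \big(a_{xw_i}+t^2b-2th_i\big)_{i=1}^{d-1}\Big).
\end{equation}

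When $t=0$ we have $a=f_G(p)$. Therefore
\[
F_0(p_j,u_j)=(\lambda,1,0)\qquad\text{and}\qquad
DF_0(p_j,u_j)=\begin{pmatrix}Df_G(p_j)&0\\ \ast&M_j\end{pmatrix},
\]
where the rows of $M_j$ are $2u_j$ and the vectors $p_j(w_i)-p_j(x)$. These rows form a basis of $\RR^d$, so $DF_0(p_j,u_j)$ is surjective. By (I2) there is a path $(p_j^t,u_j^t)$ through $(p_j,u_j)$ along which $F_t=(\lambda,1,0)$ and $DF_t$ is surjective. Put $q_j^t=B_t(p_j^t,u_j^t)$. We check that $q_1^{t},q_1^{-t},\dots,q_k^{t},q_k^{-t}$ is a $2k$-family for small $t\neq0$.

\emph{Equivalence.} By \eqref{eq:factor}, $f_{G'}(q_j^t)=A_t(\lambda,1,0)$, which depends neither on $j$ nor on the sign of $t$.

\emph{Independence.} The linear map $A_t$ is invertible for $t\ne0$. So the chain rule applied to \eqref{eq:factor} shows that $Df_{G'}(q_j^t)$ is surjective.

\emph{Non-congruence.} The restriction of $q_j^{\pm t}$ to $V$ tends to $p_j$ as $t\to0$, so realisations with different indices $j$ are non-congruent. To compare $q_j^t$ with $q_j^{-t}$, take $z\in V\setminus\{x,w_1,\dots,w_{d-1}\}$. General position gives $\gamma:=u_j\cdot(p_j(z)-p_j(x))\neq0$. Hence the quantity
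\[
\big(q_j^t(y)-q_j^t(x)\big)\cdot\big(q_j^t(z)-q_j^t(x)\big)=\gamma t+o(t),
\]
which is determined by the squared distances between $x$, $y$ and $z$, takes different values at $t$ and $-t$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Triangulated spheres}\label{subsec:sphere}

A \emph{triangulated sphere} is a simple graph on $n\ge4$ vertices, drawn on the sphere so that every face is a triangle. Equivalently, it is a simple planar graph with $3n-6$ edges. The next fact is due to Steinitz \cite{St}; we include the standard argument.

\begin{lemma}\label{lem:contract}
A triangulated sphere on $n\ge5$ vertices arises from one on $n-1$ vertices by a $3$-dimensional vertex split.
\end{lemma}

\begin{proof}
The faces at a vertex $x$ form a disc, bounded by a cycle $C$ through the neighbours of $x$. The chords of $C$ lie in the complementary disc, so no two have interlacing ends. Consequently some vertex $y$ of $C$ lies on no chord: if there are any chords, take $y$ in the interior of a shortest arc of $C$ whose ends are joined by one. Then $x$ and $y$ have exactly two common neighbours $w_1,w_2$. Contracting $xy$ and merging parallel edges leaves a simple planar graph with $3(n-1)-6$ edges, and the reverse operation is a vertex split.
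\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
A non-degenerate tetrahedron is a $1$-family for $K_4$: the three edge vectors at each vertex are linearly independent, and hence so are the rows of $Df_{K_4}$. By Lemma~\ref{lem:contract}, Proposition~\ref{prop:double} and induction, $G$ has a $2^{n-4}$-family. Having $3n-6$ edges and an independent realisation, $G$ is $3$-rigid. Lemma~\ref{lem:perturb} now gives $c_3(G)\ge r_3(G)\ge2^{n-4}$.
\end{proof}

\subsection{Minimally rigid graphs}

To start from an arbitrary minimally rigid graph we need one more fact, which is well known; compare \cite{Co}.

\begin{lemma}\label{lem:regular}
Let $G$ be minimally $d$-rigid and let $p\in(\FF^d)^V$ be generic. Then every $q\in(\FF^d)^V$ equivalent to $p$ is independent.
\end{lemma}

\begin{proof}
A derivation of a field of characteristic zero may be prescribed arbitrarily on a set that is algebraically independent over $\QQ$ \cite[Chapter VIII, \S5]{La}. So for any $\xi\in(\FF^d)^V$ there is a derivation $\partial\colon\FF\to\FF$ with $\partial p=\xi$ coordinatewise. Applying it to $f_G(q)=f_G(p)$ gives $Df_G(q)\,\partial q=Df_G(p)\,\xi$. As $Df_G(p)$ is surjective, so is $Df_G(q)$.
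\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}(i)]
By Lemma~\ref{lem:regular}, $G$ has an $r_d(G)$-family, so $G'$ has a $2r_d(G)$-family by Proposition~\ref{prop:double}. Counting edges shows that $G'$ is minimally $d$-rigid, and Lemma~\ref{lem:perturb} applies.
\end{proof}

\section{Complex realisation numbers}\label{sec:complex}

\subsection{The realisation number as a degree}

Regard $\ell_{vw}=\|p(v)-p(w)\|^2$ as a polynomial in the coordinates of $p$, and let $L(G)$ be the field $\CC(\ell_e:e\in E(G))$. By the Jacobian criterion, its transcendence degree over $\CC$ is the generic rank of $Df_G$. Thus $L(K_V)$ is a finite extension of $L(G)$ when $G$ is $d$-rigid, and the generators of $L(G)$ are algebraically independent when $G$ is minimally $d$-rigid.

We use one standard fact \cite[Proposition 7.16]{Ha}: if a dominant morphism of irreducible complex varieties induces an extension of function fields of finite degree $m$, then its fibres over some non-empty Zariski open set have exactly $m$ points.

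\begin{lemma}\label{lem:degree}
If $G=(V,E)$ is $d$-rigid, then $c_d(G)=[L(K_V):L(G)]$. Moreover, for some generic $p$, the map $f_{K_V}$ takes $c_d(G)$ values on the complex realisations equivalent to $p$.
\end{lemma}

\begin{proof}
Let $X$ be the image of $f_{K_V}$ over $\CC$. Fix $v_0\in V$, and let $P$ be the matrix with columns $p(v)-p(v_0)$ for $v\ne v_0$. A linear change of coordinates turns $f_{K_V}(p)$ into $P^\top P$. It identifies $X$ with the irreducible variety of symmetric matrices of order $|V|-1$ and rank at most $d$. Those of smaller rank form a proper closed subset $Z$. If $P^\top P=Q^\top Q$ has rank $d$, then $P$ and $Q$ have rank $d$ and the same row space, so $Q=AP$ with $A^\top A=I$. Hence each point of $X\setminus Z$ comes from exactly one congruence class.

Let $\pi\colon X\to\CC^E$ be the coordinate projection, and let $Y$ be the closure of its image. The function fields of $X$ and $Y$ are $L(K_V)$ and $L(G)$, so $\dim Z<\dim X=\dim Y$. Over a non-empty Zariski open set $U\subseteq Y$, the fibres of $\pi$ therefore miss $Z$ and have $[L(K_V):L(G)]$ points. Now take a generic $p$ in the non-empty open set $f_G^{-1}(U)$.
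\end{proof}

\subsection{Rigid subgraphs}

\begin{proof}[Proof of Theorem~\ref{thm:divide}]
Put $V=V(G)$ and $W=V(H)$. By Lemma~\ref{lem:degree}, part (i) is the tower law for $L(H)\subseteq L(G)\subseteq L(K_V)$.

For (ii), let $T=\{\ell_e:e\in E(G)\setminus E(H)\}$. By hypothesis, $T$ is algebraically independent over $L(\widetilde H)$, and hence over its finite extension $L(K_W)$. Adjoining independent indeterminates does not change the degree of an extension, so
\[
[L(G\cup K_W):L(G)]=[L(K_W)(T):L(H)(T)]=[L(K_W):L(H)]=c_d(H).
\]
Now apply the tower law to $L(G)\subseteq L(G\cup K_W)\subseteq L(K_V)$.
\end{proof}

\subsection{Vertex splitting over the complex numbers}

\begin{proof}[Proof of Theorem~\ref{thm:split}(ii)]
We repeat Section~\ref{sec:split} in $\CC^d$, keeping $t$ real, with two conventions. `Non-congruent' now means that the values of $f_{K_V}$ differ. `General position' means that, for all distinct vertices $v_0,\dots,v_m$ with $m\le d$, the vectors $p(v_i)-p(v_0)$, $1\le i\le m$, have a non-singular Gram matrix. Both conditions are open, and the second holds for generic realisations. So the proof of Lemma~\ref{lem:perturb} is unchanged, and its conclusion becomes $c_d(G)\ge k$.

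In Proposition~\ref{prop:double}, the bilinear form is non-degenerate on the span $S$ of the vectors $p_j(w_i)-p_j(x)$. Hence $S^\perp$ is spanned by a vector $u_j\notin S$ with $\|u_j\|^2=1$. Also $\gamma\ne0$, because $p_j(z)-p_j(x)\notin S=u_j^\perp$. The rest of that proof is unchanged.

By Lemmas~\ref{lem:regular} and~\ref{lem:degree}, $G$ has a complex $c_d(G)$-family. So $G'$, which is $d$-rigid by the proof of part (i), has a complex $2c_d(G)$-family, and $c_d(G')\ge2c_d(G)$.
\end{proof}

\end{document}
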